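\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{in}}
\newcommand{\uein}{u_{\varepsilon,in}}
\newcommand{\duein}{\dot u_{\varepsilon,in}}

\begin{document}

\title{A short proof of the quasistatic limit in viscoelasticity with memory}
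\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dal Maso and Sapio: under slowly varying data, the rescaled motion of a viscoelastic body with exponential memory converges to the solution of the stationary problem. The $L^2$, the locally uniform, and the uniform convergence all follow from one pointwise estimate.
\end{abstract}

\maketitle

\section{Introduction}

The displacement $u$ of a linearly viscoelastic body $\Omega\subset\R^d$ with exponentially fading memory satisfies
\begin{equation}\label{model}
\ddot u(t)-\Div((\A+\B)eu(t))+\int_{-\infty}^t\frac1\beta\e^{-\frac{t-\tau}{\beta}}\Div(\B eu(\tau))\de\tau=\ell(t)\quad\text{in $\Omega$}.
\end{equation}
Here $eu$ is the linearized strain, the tensors $\A$ and $\B$ describe the elastic and the viscous response, $\beta>0$ is the relaxation time, and $\ell$ is the load. One prescribes the boundary values and the past history:
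\begin{equation}\label{conditions}
u(t)=z(t)\quad\text{on $\partial\Omega$ for $t\ge0$},\qquad u(t)=\uin(t)\quad\text{in $\Omega$ for $t\le0$}.
\end{equation}
If the data are slowed down by a factor $\eps>0$ and time is measured on their scale, \eqref{model} becomes
\begin{equation}\label{rescaled}
\eps^2\ddot u_\eps(t)-\Div((\A+\B)eu_\eps(t))+\int_{-\infty}^t\frac1{\beta\eps}\e^{-\frac{t-\tau}{\beta\eps}}\Div(\B eu_\eps(\tau))\de\tau=\ell(t)\quad\text{in $\Omega$ for $t\in[0,T]$}.
\end{equation}

Dal Maso and Sapio \cite{DMS} proved that, as $\eps\to0^+$, the solutions of \eqref{conditions}--\eqref{rescaled} tend to the elastic equilibrium $u_0$, defined by $-\Div(\A eu_0(t))=\ell(t)$ in $\Omega$ and $u_0(t)=z(t)$ on $\partial\Omega$. Their proof, which is the only one known to us, uses an energy-dissipation balance for weak solutions, the Laplace Transform, bounds on the roots of a family of cubic polynomials, and separate approximation arguments for the different types of convergence. Here we obtain all their convergence statements (Theorems \ref{main} and \ref{main2}) from a single inequality, whose proof needs only the Korn Inequality, the Lax-Milgram Lemma, and elementary facts on convolutions.

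Two of the ideas involved are classical. The first is that unforced viscoelastic motions decay exponentially: see \cite{MR}, \cite{LZ}, \cite{P}, and \cite{NO}, and also \cite{KLM} and \cite{DP} for the related Moore-Gibson-Thompson equation. We prove the decay we need by perturbing the energy, as in \cite{HZ}. The correction pairs the velocity with the displacement and with the memory variable, as is customary in viscoelasticity (see, e.g., \cite{P}). The second idea is that exponential stability forces the solutions of an abstract equation $\eps\dot U=LU+F$ to follow the equilibrium after an initial layer (see \cite{K} and \cite{KT}).

Our contribution is the choice of unknowns \eqref{unknowns}. It turns \eqref{rescaled} into such an equation, with a source whose effect vanishes as $\eps\to0^+$, and it treats at once the rough loads, the boundary datum, and the history. The outcome is the estimate of Proposition \ref{pointwise}. The plan of the proof is described after Theorem \ref{main2}.

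\section{Hypotheses and formulation of the problem}

We keep the setting of \cite{DMS}. The numbers $T>0$ and $\beta>0$ are fixed, $\Omega\subset\R^d$ is open, bounded, and Lipschitz, and
\[
H:=L^2(\Omega;\R^d),\qquad V:=H^1(\Omega;\R^d),\qquad V_0:=H^1_0(\Omega;\R^d),\qquad V_0':=H^{-1}(\Omega;\R^d),
\]
so that $V_0\subset H\subset V_0'$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ scalar products and norms on $\Omega$, $\langle\cdot,\cdot\rangle$ for the pairing of $V_0'$ with $V_0$, and $eu:=\frac12(\nabla u+\nabla u^T)$. All convergences are strong and, unless otherwise stated, refer to $\eps\to0^+$.

The tensors $\A(x)$ and $\B(x)$ are symmetric linear operators on the space of symmetric $d{\times}d$ matrices. They are measurable in $x$, and bounded and positive definite uniformly for a.e.\ $x\in\Omega$. They define bounded operators $A,B\colon V\to V_0'$ by
\[
Au:=-\Div(\A eu),\qquad Bu:=-\Div(\B eu).
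\]
On $V_0$ the norm $\|ev\|$ is equivalent to $\|v\|_V$, by the Korn and Poincar\'e Inequalities (see \cite{OSY}). Hence $\langle Av,v'\rangle$ and $\langle Bv,v'\rangle$ are scalar products on $V_0$, both equivalent to the usual one. The Lax-Milgram Lemma then provides bounded linear operators $S\colon V_0'\times V\to V$ and $P\colon V\to V_0$, characterized by
\begin{equation}\label{SP}
AS(\ell,\zeta)=\ell,\qquad S(\ell,\zeta)-\zeta\in V_0,\qquad BPu=Bu.
\end{equation}
In particular $Pv=v$ for every $v\in V_0$.

Convolutions in time are defined by $(k*h)(t):=\int_0^tk(t-\tau)h(\tau)\de\tau$. They satisfy the Young Inequality $\|k*h\|_{L^2}\le\|k\|_{L^1}\|h\|_{L^2}$ on $(0,T)$. The kernels
\[
\rho_\eps(t):=\frac1{\beta\eps}\e^{-\frac t{\beta\eps}},\qquad t\ge0,
\]
form an approximate identity. Thus, for every Hilbert space $Z$,
\begin{equation}\label{approx}
h_\eps\to h\ \text{ in }L^2(0,T;Z)\quad\Longrightarrow\quad\rho_\eps*h_\eps\to h\ \text{ in }L^2(0,T;Z).
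\end{equation}
Moreover, if $h\in L^2(0,T;Z)$, then $\rho_\eps*h$ belongs to $H^1(0,T;Z)$, vanishes at $t=0$, and satisfies
\begin{equation}\label{ode}
\beta\eps\frac{\mathrm d}{\mathrm dt}(\rho_\eps*h)=h-\rho_\eps*h.
\end{equation}

Solutions are sought in the spaces
\begin{gather*}
\V:=L^2(0,T;V)\cap H^1(0,T;H)\cap H^2(0,T;V_0'),\qquad\V_0:=\V\cap L^2(0,T;V_0),\\
\V_{loc}:=L^2_{loc}(-\infty,T;V)\cap H^1_{loc}(-\infty,T;H)\cap H^2_{loc}(-\infty,T;V_0').
\end{gather*}
The load $f_\eps+g_\eps$ and the boundary datum $z_\eps$ may depend on $\eps$. We always assume
\begin{equation}\label{data}
f_\eps\in L^2(0,T;H),\qquad g_\eps\in H^1(0,T;V_0'),\qquad z_\eps\in H^2(0,T;H)\cap H^1(0,T;V).
\end{equation}

\begin{definition}
Let $\uein\in C^0((-\infty,0];V)\cap C^1((-\infty,0];H)$ satisfy
\begin{equation}\label{admissible}
\uein(0)-z_\eps(0)\in V_0,\qquad\int_{-\infty}^0\rho_\eps(-\tau)\|\uein(\tau)\|_V\de\tau<+\infty.
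\end{equation}
A solution with history $\uein$ is a function $u_\eps$ such that
\begin{equation}\label{history}
\begin{cases}
u_\eps\in\V_{loc},\quad u_\eps-z_\eps\in\V_0,\\
\displaystyle\eps^2\ddot u_\eps(t)+(A+B)u_\eps(t)-\int_{-\infty}^t\rho_\eps(t-\tau)Bu_\eps(\tau)\de\tau=f_\eps(t)+g_\eps(t)\quad\text{for a.e.\ }t\in[0,T],\\
u_\eps=\uein\quad\text{on }(-\infty,0].
\end{cases}
\end{equation}
\end{definition}

We also consider a problem in which the past is summarized by one vector $w^0_\eps$. Given $u^0_\eps,w^0_\eps\in V$ and $u^1_\eps\in H$, with $u^0_\eps-z_\eps(0)\in V_0$, it reads
\begin{equation}\label{cauchy}
\begin{cases}
u_\eps\in\V,\quad u_\eps-z_\eps\in\V_0,\\
\eps^2\ddot u_\eps+Au_\eps+B(u_\eps-w_\eps)=f_\eps+g_\eps\quad\text{a.e.\ in }[0,T],\\
u_\eps(0)=u^0_\eps\text{ in }H,\quad\dot u_\eps(0)=u^1_\eps\text{ in }V_0',
\end{cases}
\end{equation}
where $w_\eps(t):=\e^{-\frac t{\beta\eps}}w^0_\eps+(\rho_\eps*u_\eps)(t)$. By \eqref{ode},
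\begin{equation}\label{w}
w_\eps\in H^1(0,T;V),\qquad\beta\eps\dot w_\eps=u_\eps-w_\eps,\qquad w_\eps(0)=w^0_\eps.
\end{equation}

\begin{remark}\label{restriction}
Functions in $\V_{loc}$ are continuous in $H$ and continuously differentiable in $V_0'$ across $t=0$. Splitting the memory integral at $\tau=0$, we see that a solution to \eqref{history} solves \eqref{cauchy} with
\begin{equation}\label{initial}
u^0_\eps=\uein(0),\qquad u^1_\eps=\duein(0),\qquad w^0_\eps=\int_{-\infty}^0\rho_\eps(-\tau)\uein(\tau)\de\tau.
\end{equation}
\end{remark}

The existence theory for these problems goes back to Dafermos \cite{D}. It plays no role below: we use nothing about $u_\eps$ beyond \eqref{cauchy}. Uniqueness is the case of zero data in Proposition \ref{pointwise}.

\section{Statement of the results}

The hypotheses of \cite{DMS} on the convergence of the data are the following:
\begin{itemize}
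\item[(H1)] $f_\eps\to f$ in $L^2(0,T;H)$ and $g_\eps\to g$ in $W^{1,1}(0,T;V_0')$;
\item[(H2)] $z_\eps\to z$ in $W^{2,1}(0,T;H)\cap W^{1,1}(0,T;V)$;
\item[(H3)] for some $\uin\in C^0((-\infty,0];V)$ and some $a>0$,
\begin{gather*}
\uein\to\uin\ \text{ in }C^0([-a,0];V),\qquad\eps\duein\to0\ \text{ in }C^0([-a,0];H),\\
\int_{-\infty}^{-a}\rho_\eps(-\tau)\big(\|\uein(\tau)\|_V+\|\uin(\tau)\|_V\big)\de\tau\to0.
\end{gather*}
\end{itemize}
The stationary problem $Au_0(t)=f(t)+g(t)$, $u_0(t)-z(t)\in V_0$, has the unique solution
\begin{equation}\label{stationary}
u_0:=S(f+g,z)\in L^2(0,T;V).
\end{equation}
If $f=0$, then $u_0\in C^0([0,T];V)$.

\begin{theorem}\label{main}
Suppose that (H1)--(H3) hold, that $u_\eps$ solves \eqref{history}, and that $u_0$ is given by \eqref{stationary}. Then
\begin{equation}\label{L2}
u_\eps\to u_0\ \text{ in }L^2(0,T;V),\qquad\eps\dot u_\eps\to0\ \text{ in }L^2(0,T;H).
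\end{equation}
When all $f_\eps$ vanish, we also have
\begin{equation}\label{local}
u_\eps\to u_0\ \text{ in }L^\infty(\eta,T;V),\qquad\eps\dot u_\eps\to0\ \text{ in }L^\infty(\eta,T;H)\qquad\text{for every }\eta\in(0,T).
\end{equation}
When all $f_\eps$ vanish and $A\uin(0)=g(0)$, we have
\begin{equation}\label{uniform}
u_\eps\to u_0\ \text{ in }L^\infty(0,T;V),\qquad\eps\dot u_\eps\to0\ \text{ in }L^\infty(0,T;H).
\end{equation}
\end{theorem}

This contains \cite[Theorem 3.6]{DMS}, where \eqref{uniform} is obtained under the stronger condition that $A\uin=g$ on the whole interval $[-a,0]$, for an extension $g\in W^{1,1}(-a,T;V_0')$. The next result contains \cite[Theorem 3.7]{DMS}, which gives \eqref{L2} and \eqref{local} when $w^0_\eps=0$, $u^0_\eps$ converges in $V$, and $\eps u^1_\eps\to0$ in $H$.

\begin{theorem}\label{main2}
Suppose that (H1) and (H2) hold, that $u_\eps$ solves \eqref{cauchy}, and that $(u^0_\eps,\eps u^1_\eps,w^0_\eps)$ stays bounded in $V\times H\times V$ as $\eps\to0^+$. Then \eqref{L2} holds. When all $f_\eps$ vanish, \eqref{local} holds too. When all $f_\eps$ vanish and
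\begin{equation}\label{prepared}
(u^0_\eps,\eps u^1_\eps,w^0_\eps)\to(u_0(0),0,u_0(0))\quad\text{in }V\times H\times V,
\end{equation}
we have \eqref{uniform}.
\end{theorem}

The proof has three steps. We first establish a decay estimate for a first order system (Lemmas \ref{product} and \ref{decay}). We then check that this system governs the deviation of $u_\eps$ from an approximate equilibrium, which yields a pointwise bound with three terms (Proposition \ref{pointwise}). Theorem \ref{main2} follows by inspecting these terms, and Theorem \ref{main} is a particular case of it.

\section{The decay estimate}

We consider the spaces $X:=V_0\times H\times V_0\subset Y:=H\times V_0'\times H$ and the bounded operator
\[
L\colon X\to Y,\qquad L(v,p,y):=\big(p,\ -Av-By,\ p-\tfrac1\beta y\big).
\]
For $U=(v,p,y)$ and $U'=(v',p',y')$ in $X$ we use the scalar product associated with the energy,
\[
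(U,U')_X:=\langle Av,v'\rangle+(p,p')+\langle By,y'\rangle.
\]
The dissipation of this energy controls only $y$. After a small correction it controls all three components.

\begin{lemma}\label{product}
There exist $\gamma>0$ and a scalar product $[\cdot,\cdot]$ on $X$, whose norm $|\cdot|$ is equivalent to $\|\cdot\|_X$, such that
\begin{equation}\label{dissipative}
[LU,U]\le-\gamma|U|^2\qquad\text{for every $U\in X$ with $LU\in X$}.
\end{equation}
\end{lemma}

\begin{proof}
We define a bounded symmetric bilinear form on $X$ by
\[
Q(U,U'):=(p,v'-2y')+(p',v-2y).
\]
Let $U\in X$ with $LU\in X$, so that $p\in V_0$ and $Av+By\in H$. By the symmetry of $A$ and $B$ on $V_0$,
\begin{align*}
(LU,U)_X&=\langle Ap,v\rangle-\langle Av+By,p\rangle+\langle B(p-\tfrac1\beta y),y\rangle=-\tfrac1\beta\langle By,y\rangle,\\
Q(LU,U)&=-\langle Av+By,v-2y\rangle+(p,-p+\tfrac2\beta y)=-\|U\|_X^2+\langle2Av-Bv+3By+\tfrac2\beta p,\,y\rangle.
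\end{align*}
For a constant $c$ independent of $U$, the last pairing is at most
\[
c\|U\|_X\langle By,y\rangle^{1/2}\le\tfrac12\|U\|_X^2+\tfrac{c^2}2\langle By,y\rangle.
\]
We fix $\delta>0$ such that $\delta c^2\le2/\beta$ and the form $\delta Q$ has norm at most $\frac12$, and we set $[\cdot,\cdot]:=(\cdot,\cdot)_X+\delta Q$. Then $\frac12\|\cdot\|_X^2\le|\cdot|^2\le\frac32\|\cdot\|_X^2$ on $X$, and $[LU,U]\le-\frac\delta2\|U\|_X^2$. This gives \eqref{dissipative} with $\gamma:=\delta/3$.
\end{proof}

From now on $k_\eps(t):=\e^{-\gamma t/\eps}$ for $t\ge0$. Note that
\begin{equation}\label{kernel}
0\le k_\eps\le1,\qquad\|k_\eps\|_{L^1(0,T)}\le\eps/\gamma.
\end{equation}

\begin{lemma}\label{decay}
Let $F\in L^2(0,T;X)$ and $U\in L^2(0,T;X)\cap H^1(0,T;Y)$ satisfy $U(0)\in X$ and $\eps\dot U=LU+F$ a.e.\ in $[0,T]$. Then
\begin{equation}\label{duhamel}
|U|\le|U(0)|\,k_\eps+\tfrac1\eps\,k_\eps*|F|\qquad\text{a.e.\ in }[0,T].
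\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The case $U\in C^1([0,T];X)$.} Here $LU=\eps\dot U-F\in X$ a.e., so \eqref{dissipative} gives
\[
\frac\eps2\frac{\mathrm d}{\mathrm dt}|U|^2=[LU+F,U]\le-\gamma|U|^2+|F|\,|U|.
\]
The function $|U|$ is Lipschitz, and its derivative vanishes a.e.\ on the set where $U=0$. Therefore $\eps\frac{\mathrm d}{\mathrm dt}|U|\le-\gamma|U|+|F|$ a.e. Multiplying by $\e^{\gamma t/\eps}$ and integrating, we obtain \eqref{duhamel}.

\medskip
\textit{Step 2. The general case.} Let $\theta_n\in C^\infty_c(0,1/n)$ be nonnegative with integral $1$, and let $U_n:=\theta_n*U$. Then $U_n\in C^1([0,T];X)$ and $U_n(0)=0$. Differentiating in $Y$ we get $\dot U_n=\theta_n*\dot U+\theta_nU(0)$. Since $L\colon X\to Y$ is bounded, it commutes with the convolution, hence
\[
\eps\dot U_n=LU_n+F_n,\qquad\text{where }F_n:=\eps\theta_nU(0)+\theta_n*F\in L^2(0,T;X).
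\]
By Step 1,
\[
|U_n|\le\tfrac1\eps\,k_\eps*|F_n|\le\theta_n*\big(|U(0)|\,k_\eps+\tfrac1\eps\,k_\eps*|F|\big).
\]
As $n\to+\infty$, the first and the last function converge in $L^2(0,T)$ to the two sides of \eqref{duhamel}.
\end{proof}

\section{The convergence of the solutions}

We compare $u_\eps$ with the equilibrium obtained by smoothing $f_\eps$ with the memory kernel itself:
\begin{equation}\label{s}
s_\eps:=S(\rho_\eps*f_\eps+g_\eps,z_\eps)\in H^1(0,T;V).
\end{equation}
The error will be expressed by means of
\begin{align*}
m_\eps&:=\|u^0_\eps-s_\eps(0)\|_V+\eps\|u^1_\eps-\dot z_\eps(0)\|+\|u^0_\eps-w^0_\eps\|_V,\\
q_\eps(t)&:=\|f_\eps(t)-(\rho_\eps*f_\eps)(t)\|,\\
r_\eps(t)&:=\|\dot g_\eps(t)\|_{V_0'}+\|\dot z_\eps(t)\|_V+\eps\|\ddot z_\eps(t)\|.
\end{align*}
The letter $C$ denotes constants depending only on $\Omega$, $\A$, $\B$, and $\beta$.

\begin{proposition}\label{pointwise}
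For every $\eps>0$, every solution to \eqref{cauchy} satisfies
\begin{equation}\label{estimate}
\|u_\eps-s_\eps\|_V+\eps\|\dot u_\eps-\dot z_\eps\|\le C\Big(m_\eps k_\eps+\tfrac1\eps\,k_\eps*q_\eps+k_\eps*r_\eps\Big)\qquad\text{a.e.\ in }[0,T].
\end{equation}
\end{proposition}

\begin{proof}
We drop the subscript $\eps$ and define $U=(v,p,y)$ by
\begin{equation}\label{unknowns}
v:=u-s,\qquad p:=\eps(\dot u-\dot z),\qquad y:=P(u-w)=(u-z)+P(z-w).
\end{equation}
We have $u-z\in\V_0$, while $s-z$ and $P(z-w)$ belong to $H^1(0,T;V_0)$. Hence $U\in L^2(0,T;X)\cap H^1(0,T;Y)$. Since $u^0-z(0)\in V_0$,
\[
U(0)=\big(u^0-s(0),\ \eps(u^1-\dot z(0)),\ P(u^0-w^0)\big)\in X,\qquad|U(0)|\le Cm.
\]
By \eqref{SP} we have $Au=Av+\rho*f+g$ and $B(u-w)=By$. We differentiate \eqref{unknowns}, using the second expression for $y$. From \eqref{cauchy} and \eqref{w} we obtain
\begin{align*}
\eps\dot v&=p+\eps(\dot z-\dot s),\\
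\eps\dot p&=-Av-By+f-\rho*f-\eps^2\ddot z,\\
\eps\dot y&=p-\tfrac1\beta y+\eps P\dot z.
\end{align*}
In other words, $\eps\dot U=LU+F$ with
\[
F:=\big(\eps(\dot z-\dot s),\ f-\rho*f-\eps^2\ddot z,\ \eps P\dot z\big)\in L^2(0,T;X).
\]
By \eqref{ode} and \eqref{s},
\[
\eps\dot s=S\big(\tfrac1\beta(f-\rho*f)+\eps\dot g,\ \eps\dot z\big).
\]
Thus $|F|\le C(q+\eps r)$, and \eqref{estimate} follows from Lemma \ref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Convergence in $W^{1,1}$ implies uniform convergence on $[0,T]$. Hence (H1), (H2), and \eqref{approx} give
\[
s_\eps\to u_0\ \text{ in }L^2(0,T;V),\qquad s_\eps(0)\to S(g(0),z(0))\ \text{ in }V,\qquad\eps\dot z_\eps\to0\ \text{ in }C^0([0,T];H).
\]
When all $f_\eps$ vanish, we even have $s_\eps\to u_0$ in $C^0([0,T];V)$. It is therefore enough to show that each term on the right-hand side of \eqref{estimate} tends to zero in the appropriate norm.

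\medskip
\textit{The first term.} The numbers $m_\eps$ stay bounded, so $m_\eps k_\eps\to0$ in $L^2(0,T)$ and in $L^\infty(\eta,T)$ for every $\eta\in(0,T)$. When all $f_\eps$ vanish and \eqref{prepared} holds, $m_\eps\to0$, so $m_\eps k_\eps\to0$ in $L^\infty(0,T)$.

\medskip
\textit{The second term.} It is zero when $f_\eps=0$. In general, by the Young Inequality, \eqref{kernel}, and \eqref{approx},
\[
\|\tfrac1\eps\,k_\eps*q_\eps\|_{L^2(0,T)}\le\tfrac1\gamma\|f_\eps-\rho_\eps*f_\eps\|_{L^2(0,T;H)}\to0.
\]

\medskip
\textit{The third term.} By (H1) and (H2), $r_\eps\to r:=\|\dot g\|_{V_0'}+\|\dot z\|_V$ in $L^1(0,T)$. For every $M>0$ we have $r_\eps\le M+(r_\eps-M)^+$, so \eqref{kernel} gives
\[
\|k_\eps*r_\eps\|_{L^\infty(0,T)}\le\frac{M\eps}\gamma+\|(r_\eps-M)^+\|_{L^1(0,T)}\to\|(r-M)^+\|_{L^1(0,T)}.
\]
Letting $M\to+\infty$ we conclude that $k_\eps*r_\eps\to0$ in $L^\infty(0,T)$.
\end{proof}

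\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{restriction}, $u_\eps$ solves \eqref{cauchy} with the data \eqref{initial}. Since $\rho_\eps$ has integral $1$ on $(0,+\infty)$,
\begin{align*}
\|w^0_\eps-\uin(0)\|_V\le{}&\int_{-\infty}^{-a}\rho_\eps(-\tau)\|\uein(\tau)\|_V\de\tau+\e^{-\frac a{\beta\eps}}\|\uin(0)\|_V\\
&+\|\uein-\uin\|_{C^0([-a,0];V)}+\int_{-a}^0\rho_\eps(-\tau)\|\uin(\tau)-\uin(0)\|_V\de\tau.
\end{align*}
The right-hand side tends to zero, by (H3) and the continuity of $\uin$. Using (H3) again, we get
\[
(u^0_\eps,\eps u^1_\eps,w^0_\eps)\to(\uin(0),0,\uin(0))\quad\text{in }V\times H\times V.
\]
The first two assertions now follow from Theorem \ref{main2}. Passing to the limit in \eqref{admissible} we also find $\uin(0)-z(0)\in V_0$. If all $f_\eps$ vanish and $A\uin(0)=g(0)$, this implies $\uin(0)=S(g(0),z(0))=u_0(0)$. Thus \eqref{prepared} holds, and Theorem \ref{main2} gives \eqref{uniform}.
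\end{proof}

\begin{remark}
When all $f_\eps$ vanish, the condition $A\uin(0)=g(0)$ in Theorem \ref{main} is also necessary for \eqref{uniform}. Indeed, $u_\eps$ and $u_0$ belong to $C^0([0,T];H)$, so \eqref{uniform} forces $\uein(0)\to u_0(0)$ in $H$, that is, $\uin(0)=u_0(0)$.
\end{remark}

\begin{remark}
Estimate \eqref{estimate} also provides a rate. If $f_\eps=0$, $g_\eps=g$, and $z_\eps=z$, then $s_\eps=u_0$. If in addition $r=\|\dot g\|_{V_0'}+\|\dot z\|_V$ is bounded, \eqref{kernel} yields
\[
\|u_\eps(t)-u_0(t)\|_V\le Cm_\eps\e^{-\gamma t/\eps}+C\eps\big(\|r\|_{L^\infty(0,T)}+\|\ddot z\|_{L^1(0,T;H)}\big)\qquad\text{for a.e.\ }t\in[0,T].
\]
\end{remark}

\end{document}
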